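# Rényi decay for kinetic samplers by proximal transport in space-time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Luo proved exponential decay of the Rényi-2 divergence for kinetic samplers under a logarithmic Sobolev inequality and a Hessian lower bound. Their rate deteriorates with the initial divergence $R$. Under the same hypotheses, we remove the dependence on $R$ for underdamped Langevin dynamics and prove that its semigroup is hypercontractive. For the bouncy particle sampler, we replace the product $dR$ in their rate by $d^{2/3}R$. For convex potentials we decouple $d$ from $R$. In relative entropy we obtain the dependence $d+R$ without convexity. No upper bound or growth condition on the Hessian is needed.

## 1. Introduction

Let $U\in C^2(\mathbb R^d)$ tend to infinity at infinity, and let $\mu_x\propto e^{-U}dx$ be a probability measure. We assume throughout that, for some $K\ge0$ and $\rho>0$,

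$$\nabla^2U\succeq-KI,\qquad \operatorname{Ent}_{\mu_x}(\phi^2)\le\frac2\rho\int|\nabla\phi|^2d\mu_x. \tag{1}$$

The second condition is the logarithmic Sobolev inequality (LSI). Put $\mu_v=N(0,I_d)$ and $\mu=\mu_x\otimes\mu_v$, and let $\Pi$ denote averaging in $v$. For $\gamma>0$, underdamped Langevin dynamics (ULD) and the bouncy particle sampler (BPS) have the respective generators

$$\mathcal L\phi=v\cdot\nabla_x\phi-\nabla U\cdot\nabla_v\phi+\gamma(\Delta_v\phi-v\cdot\nabla_v\phi),$$

$$\mathcal L\phi=v\cdot\nabla_x\phi+(v\cdot\nabla U)_+\big[\phi(x,v-2(v\cdot n)n)-\phi\big]+\gamma(\Pi\phi-\phi).$$

Here $n=\nabla U/|\nabla U|$, and $n$ is any unit vector at critical points. Both processes are well posed and preserve $\mu$.

Let $P_t$ be the semigroup. An initial probability density $f$ relative to $\mu$ evolves as $f_t=P_t^*f$. With norms taken in $L^q(\mu)$ and $q'=q/(q-1)$, the Rényi divergences are

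$$\mathrm R_q(f)=q'\log\|f\|_q,\qquad \mathrm R_1(f)=H(f)=\int f\log f\,d\mu.$$

The letters $c,C$ denote positive universal constants.

### Previous results

The main theorem of Lu and Luo [1, Theorem 1.1] states that, under (1), $\mathrm R_2(f)\le R$ implies

$$\mathrm R_2(f_t)\le3e^{-\Lambda t}\,\mathrm R_2(f),\qquad \Lambda=\frac{c\rho\gamma}{\gamma^2+B}, \tag{2}$$

where

$$B=\rho+K+\rho R\quad\text{(ULD)},\qquad B=d(\rho+K)+\rho\,dR\quad\text{(BPS)}. \tag{3}$$

If also $\nabla^2U\preceq\beta I$, one may take $B=\rho+K+\rho R+\beta d$ for BPS. They treat the Zigzag sampler as well, and show that their mixing bound for it is sharp up to logarithms.

Better estimates are known under stronger hypotheses.

* **ULD.** For smooth convex $U$ satisfying growth conditions, Lu [2] proved entropy decay at rate $\sqrt\rho$. In this setting Li and Lu [3] proved hypercontractivity, and Rényi decay at a rate independent of $R$. In [4] they obtain entropy decay under semiconvexity and a compatible Talagrand inequality.
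* **BPS.** Suppose $\rho I\preceq\nabla^2U\preceq\beta I$ and $f\le e^R$. Lu and Luo [5, Theorem 1.1] proved $H(f_t)\le2e^{-\Lambda t}H(f)+\varepsilon$, with $\Lambda$ as in (2) and $B=\rho(d+R+\log(1/\varepsilon))$. Monmarché and Wang [6] showed that BPS has no entropy decay rate uniform in the initial law.

### New results

**Theorem 1 (ULD).** Assume (1), and put

$$\Lambda=\frac{\rho\gamma}{210(\gamma^2+\rho+K)}.$$

For every probability density $f$, every $q\in[1,2]$ and every $t\ge0$,

$$\mathrm R_q(f_t)\le1.01\,e^{-\Lambda t}\,\mathrm R_q(f).$$

Moreover, $\|P_t^*\|_{L^p\to L^q}=1$ whenever $1<p\le2\le q<\infty$ and $t\ge\Lambda^{-1}\log(p'q)$.

No relation between $K$ and $\rho$ is required. For $q>2$, the two assertions give $\mathrm R_q(f_t)\le3qe^{-\Lambda t}\mathrm R_2(f)$ once $t\ge\Lambda^{-1}\log(2q)$.

**Theorem 2 (BPS, Rényi-2).** Assume (1) and $\mathrm R_2(f)\le R$.

* (a) Estimate (2) holds with $B=d(\rho+K)+\rho\,d^{2/3}R$.
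* (b) If $U$ is convex, it also holds with $B=\rho\big(R+d^{5/3}\log(ed)\big)$.

**Theorem 3 (BPS, entropy).** Assume (1), and put

$$\Lambda=\frac{c\rho\gamma}{\gamma^2+(\rho+K)(d+R)}.$$

* (a) If $f\le e^R$, then $H(f_t)\le Ce^{-\Lambda t}H(f)$.
* (b) If $\mathrm R_2(f)\le R$ and $R\ge1$, then $H(f_t)\le CRe^{-\Lambda t}$.

Compared with [5], Theorem 3 removes the additive remainder, convexity and the upper Hessian bound. Part (b) also removes the boundedness of $f$.

**Mixing times.** Let $R\ge1$, $0<\varepsilon\le1/2$ and $\mathfrak L=\log(3R/\varepsilon)$. Suppose (2) holds with $B=b_0+b_1R$. As in [1], take $\gamma^2=b_0+b_1R/\mathfrak L$ and apply (2) successively with the bounds $R,R/2,R/4,\dots$. This gives $\mathrm R_2(f_t)\le\varepsilon$ by time $C(\mathfrak L\sqrt{b_0}+\sqrt{b_1R\mathfrak L})/\rho$. For $K=O(\rho)$ and optimized $\gamma$, the times to reach accuracy $\varepsilon$ are as follows, in units of $\rho^{-1/2}$.

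| | Lu–Luo [1], no upper Hessian bound | This paper |
|---|---|---|
| ULD, $\mathrm R_2$ | $\mathfrak L+\sqrt{R\mathfrak L}$ | $\mathfrak L$ |
| BPS, $\mathrm R_2$ | $\sqrt d\,\mathfrak L+\sqrt{dR\mathfrak L}$ | $\sqrt d\,\mathfrak L+d^{1/3}\sqrt{R\mathfrak L}$ |
| BPS, $\mathrm R_2$, convex $U$ | $\sqrt d\,\mathfrak L+\sqrt{dR\mathfrak L}$ | $d^{5/6}\sqrt{\log(ed)}\,\mathfrak L+\sqrt{R\mathfrak L}$ |
| BPS, entropy | $\sqrt d\,\mathfrak L+\sqrt{dR\mathfrak L}$ | $\sqrt{d+R}\,\mathfrak L$ |

**Sharpness.** Theorem 1 is optimal up to a constant when $K=O(\gamma^2+\rho)$. Indeed, for $U=\rho|x|^2/2$, a translate of $\mu$ remains a translate. Its mean solves $\ddot x+\gamma\dot x+\rho x=0$, and $\mathrm R_2=\rho|x|^2+|\dot x|^2$. No rate can therefore exceed $\min(\gamma,4\rho/\gamma)\le5\rho\gamma/(\gamma^2+\rho)$.

As $R\to\infty$, Theorem 2(b) gives the leading term $C\sqrt{R\log R/\rho}$ in every dimension. This matches the one-dimensional lower bound in [1, Theorem 1.3]. We do not claim that the exponents $2/3$ and $5/3$ are sharp. Whether the rate of Theorem 3 holds in $\mathrm R_2$ remains open.

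### Method

We test the momentum equation against the displacement of a single optimal transport map in the variables $(t,x)$. Space-time Brenier maps were used in this way in Serre's compensated integrability [7]. Spatial Brenier maps were introduced as hypocoercive correctors in [2].

The target of our map is one Jordan–Kinderlehrer–Otto step [8] from the space-time law. This is a nonlinear analogue of the shifted corrector of [1, 9]. It absorbs arbitrary negative curvature, and its displacement obeys pointwise bounds.

For ULD we combine this with the forward–backward interpolation of [3]. For BPS we control the bounce force by a log-determinant defect, as in [5]. Theorem 2 uses a further device: adding a constant to the solution, so that its logarithmic oscillation becomes a free parameter.

Besides standard results, we use (2)–(3) for BPS. It enters only in Theorem 2, for small divergence or bounded dimension.

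## 2. A proximal map in space-time

For $\tau>0$, put $\Omega=(0,\tau)\times\mathbb R^d$, $z=(t,x)$, and

$$\chi(t)=\frac2\tau\sin^2\frac{\pi t}\tau,\qquad \bar\mu=\chi(t)\,dt\otimes\mu_x=e^{-W(z)}dz.$$

Then $\int_0^\tau\chi=1$ and

$$\chi\le\frac2\tau,\qquad \frac{\chi'^2}\chi\le\frac{8\pi^2}{\tau^3},\qquad(-\log\chi)''\ge\frac{2\pi^2}{\tau^2}. \tag{4}$$

Thus $\nabla^2W\succeq-KI$. If $\tau\le4/\sqrt\rho$, the Bakry–Émery criterion and tensorization show that $\bar\mu$ satisfies the LSI with constant $\rho$.

Let $\sigma=s\bar\mu$, with $s>0$, and $\nu=r\bar\mu$ have equal finite mass and finite second moments. By the theorems of Brenier and McCann [10, Chapters 2, 4, 5], the optimal map from $\sigma$ to $\nu$ is $T=\nabla\Phi$, with $\Phi$ finite and convex on $\Omega$. Its Alexandrov Hessian satisfies

$$J:=\log\det\nabla^2\Phi=\log s-\log r(T)+W(T)-W\quad\text{a.e.} \tag{5}$$

The image of $\sigma$ under $(\mathrm{id}+T)/2$ is absolutely continuous and obeys the corresponding Jacobian equation. We write $\xi=z-T(z)=(\xi_0,\xi_x)$.

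**Lemma 4.** Let $\tau\le4/\sqrt\rho$, $a\ge\max(\rho,2K)$, $L\ge1$ and $\kappa>0$. Suppose $\kappa\le s\le e^L\kappa$. Let $\nu=r\bar\mu$ minimize

$$\int r\log r\,d\bar\mu+\frac a2W_2^2(\sigma,\nu)$$

among measures with the same mass as $\sigma$. Define

$$\ell=\log\frac s{r(T)},\qquad\ell_K=\ell-\frac K2|\xi|^2,\qquad G=\int\ell\,d\sigma,\qquad Y=(d+1)\log\cosh\frac J{2(d+1)}.$$

Then the following hold.

1. $\kappa\le r\le e^L\kappa$, $\ -L\le\ell_K\le\ell\le L$, and $a|\xi|^2\le2L$.
2. $a\int|\xi|^2d\sigma\le2G$ and $\int\ell_K\,d\sigma\ge(1-K/a)G$. Both $\int\ell^2d\sigma$ and $\int\ell_K^2d\sigma$ are at most $3LG$.
3. $r$ is Lipschitz and $\int|\nabla\sqrt r|^2d\bar\mu\le aG/2$. If $\sigma$ has mass one, then $\int s\log s\,d\bar\mu\le(1+a/\rho)G$.
4. $\int Y\,d\sigma\le G$ and $\int(e^Y-1)\,d\sigma\le e^{3L}G$.

*Proof.* A minimizer exists because both terms are weakly lower semicontinuous and entropy sublevel sets are weakly compact. Note that $G=\int s\log s\,d\bar\mu-\int r\log r\,d\bar\mu$.

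*Part 1.* For a Borel set $E$, write $T_\#(1_E\sigma)=r_E\bar\mu$, so that $r_E\le r$. Leave a fraction $\epsilon$ of the mass of $E$ in place. This gives the competitor $r+\epsilon(s1_E-r_E)$ and lowers $W_2^2$ by at least $\epsilon\int_E|\xi|^2d\sigma$.

By convexity and monotone convergence, the right derivative of its entropy at $\epsilon=0$ is $\int_E(\log r-\log r(T))\,d\sigma\in[-\infty,\infty)$. Since $E$ is arbitrary, minimality yields

$$\log r(T)+\frac a2|\xi|^2\le\log r\quad\text{a.e.} \tag{6}$$

For $E=\{r>e^L\kappa\}$, this gives $T^{-1}E\subset E$ up to null sets. Hence $\nu(E)\le\sigma(E)$, so $E$ is null. For $E=\{r<\kappa\}$, it gives $E\subset T^{-1}E$, and again $E$ is null. The other bounds follow from (6).

*Part 2.* By (6), each of the functions $y=\ell$, $\ell_K$, $\ell-\frac a2|\xi|^2$ is at least $\log(s/r)$. Thus $\int(e^{-y}-1)\,d\sigma\le0$. Since $y+e^{-y}-1\ge y^2/(2+L)$ for $y\le L$,

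$$\int y^2d\sigma\le(2+L)\int y\,d\sigma.$$

The third choice of $y$ gives $a\int|\xi|^2d\sigma\le2G$. The other claims follow.

*Part 3.* Perturb $\nu$ by $\mathrm{id}+\epsilon\psi$, where $\psi\in C_c^\infty(\Omega;\mathbb R^{d+1})$. Minimality gives

$$\int(\nabla W\cdot\psi-\operatorname{div}\psi)\,d\nu=a\int\xi\cdot\psi(T)\,d\sigma.$$

So $\nabla r=ar\,\mathbb E_\sigma[\xi\mid T=\cdot\,]$ in distributions. This is bounded, and $\int|\nabla\sqrt r|^2d\bar\mu\le\frac{a^2}4\int|\xi|^2d\sigma\le aG/2$. For mass one, the LSI now gives $\int r\log r\,d\bar\mu\le aG/\rho$.

*Part 4.* Let $M=(\mathrm{id}+T)/2$ and $M_\#\sigma=\tilde r\bar\mu$. Jensen's inequality for $\log\cosh$, applied to the log-eigenvalues of $\nabla^2\Phi$, gives $\log\det\frac{I+\nabla^2\Phi}2\ge\frac J2+Y$. Semiconvexity and (5) give $W(M)-W\le\frac12(J-\ell)+\frac K8|\xi|^2$. The Jacobian equation for $M$ therefore implies

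$$\log s-\log\tilde r(M)\ge Y+\ell_K/2. \tag{7}$$

The measure $M_\#\sigma$ is no farther from $\sigma$ than $\nu$ is, so its entropy is at least that of $\nu$. Integrating (7) against $\sigma$ gives $\int Y\,d\sigma\le G$.

Exponentiating (7) gives $\int e^{Y+\ell_K/2}d\bar\mu\le\int\tilde r(M)^{-1}d\sigma\le1$. Also $\int e^\ell d\bar\mu=\int r^{-1}d\nu=1$. Hence

$$\begin{aligned}\int e^{\ell_K/2}(e^Y-1)\,d\bar\mu&\le\int\Big[\tfrac12(e^{\ell/2}-1)^2+e^{\ell/2}-e^{\ell_K/2}\Big]d\bar\mu\\&\le\frac{e^L}4\int(\ell^2+K|\xi|^2)\,d\bar\mu\le\frac{e^L(3+L)}{4\kappa}\,G.\end{aligned}$$

Conclude using $\ell_K\ge-L$, $s\le e^L\kappa$ and $(3+L)/4\le e^{L/2}$. ∎

## 3. A moment inequality

Let $F(t,x,v)$ be measurable, with $\kappa\le F\le e^L\kappa$. Put $s=\Pi F$, $\sigma=s\bar\mu$, $k=F/s$ and $\langle\psi\rangle=\int\psi k\,d\mu_v$. With $\bar v=(1,v)$, define functions of $(t,x)$ by

$$j=\langle v\rangle,\qquad\Sigma=\langle\bar v\bar v^{\mathsf T}\rangle,\qquad h=\int k\log k\,d\mu_v,\qquad\eta=\int(\sqrt k-1)^2d\mu_v.$$

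Set

$$\mathcal H=\frac1\tau\int_0^\tau\!\!\int hs\,d\mu_x\,dt,\qquad\mathcal V=\frac1\tau\int_0^\tau\!\!\int\eta s\,d\mu_x\,dt.$$

By (4), $\int h\,d\sigma\le2\mathcal H$ and $\int\eta\,d\sigma\le2\mathcal V$.

The determinant of $\Sigma$ equals that of the covariance of $k\mu_v$. Since Gaussians maximize differential entropy at fixed covariance,

$$|j|^2\le\operatorname{tr}\Sigma-(d+1)-\log\det\Sigma\le2h. \tag{8}$$

**Lemma 5.** Let $w\ge0$ be bounded and let $b\in L^2(\sigma;\mathbb R^d)$. Suppose that, for all $\psi=(\psi_0,\psi_x)\in C_c^\infty(\Omega;\mathbb R^{d+1})$,

$$\int_0^\tau\!\!\int\big[\Sigma:\nabla_z\psi+(b-w\nabla U)\cdot\psi_x\big]s\,d\mu_x\,dt=0. \tag{9}$$

Put $A=\big((1-w)\chi'/\chi,\ b+j\chi'/\chi\big)$. Then, in the setting of Lemma 4,

$$\Big(1-\frac Ka\Big)G\le4\mathcal H+\int\big[(w-1)(J-\ell_K)+A\cdot\xi\big]d\sigma. \tag{10}$$

*Proof.* Replacing $\psi$ by $\chi\psi$ in (9) gives

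$$\int\big[\Sigma:\nabla\psi+(A-w\nabla W)\cdot\psi\big]d\sigma=0.$$

Take $\psi=\zeta(z)(z-\nabla\Phi_\epsilon)$, where $\zeta\in C_c^\infty(\Omega;[0,1])$ and $\Phi_\epsilon$ is a mollification of $\Phi$. On the support of $\zeta$, $\nabla\Phi_\epsilon\to T$ boundedly a.e., and $0\preceq\nabla^2\Phi_\epsilon\to\nabla^2\Phi$ a.e. Fatou's lemma gives

$$0\le\int\zeta\big[\Sigma:(I-\nabla^2\Phi)+(A-w\nabla W)\cdot\xi\big]d\sigma+\int\nabla\zeta\cdot\Sigma\xi\,d\sigma.$$

We have $\Sigma:\nabla^2\Phi\ge d+1+\log\det\Sigma+J$. So (8) gives $\Sigma:(I-\nabla^2\Phi)\le2h-J$. Semiconvexity and (5) give

$$-\nabla W\cdot\xi\le W(T)-W+\tfrac K2|\xi|^2=J-\ell_K.$$

The bracket is therefore at most

$$2h-\ell_K+(w-1)(J-\ell_K)+A\cdot\xi,$$

which is integrable by Lemma 4.

Because $\chi$ vanishes at both endpoints, we can let $\zeta\to1$ with $\int|\nabla\zeta|\,d\bar\mu\to0$. The cutoff term vanishes, since $s$, $\Sigma$ and $\xi$ are bounded. Lemma 4(2) finishes the proof. ∎

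## 4. Proof of Theorem 1

Put $\Gamma=\gamma^2+\rho+K$, $\tau=4/\sqrt\rho$ and $a=4\Gamma$. Then $\Lambda\tau\le1/105$.

Let $\mathbb P$ be the law of the stationary process $Z_t=(X_t,V_t)$ on $[0,\tau]$. Take functions $f,g$, bounded above and away from zero, such that $\mathbb Q=f(Z_0)g(Z_\tau)\mathbb P$ is a probability measure. Under $\mathbb Q$, $Z_t$ has density $F_t=f_tg_t$, where $g_t=P_{\tau-t}g$. We apply the notation of Section 3 to this $F$.

Write $I=\mathrm{KL}(\mathbb Q\,|\,\mathbb P)$, which is at least $H(F_t)$ for every $t$. Set

$$\mathcal A=2I-H(F_0)-H(F_\tau),\qquad D=\frac{\mathcal A}{\gamma\tau}.$$

We first prove that

$$\Lambda\tau I\le\mathcal A. \tag{11}$$

**Step 1: $I\le\mathcal A+H(F_t)$ for every $t$.** The Markov property gives

$$\mathbb E_{\mathbb Q}\frac{f_\tau(Z_\tau)}{f_t(Z_t)}=\mathbb E_{\mathbb Q}\frac{g_0(Z_0)}{g_t(Z_t)}=1.$$

By Jensen's inequality,

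$$H(F_t)\ge\mathbb E_{\mathbb Q}\big[\log f_\tau(Z_\tau)+\log g_0(Z_0)\big]=H(F_0)+H(F_\tau)-I=I-\mathcal A.$$

**Step 2: $\mathcal H\le D$.** Let $\psi(x,v)$ be bounded with $\Pi e^\psi\le1$. Entropy duality and the Gaussian LSI give, for $\phi\in C_c^\infty$,

$$\frac\gamma2\int\psi\phi^2d\mu\le\gamma\int|\nabla_v\phi|^2d\mu=-\int\phi\,\mathcal L\phi\,d\mu.$$

For locally Lipschitz potentials bounded below, $C_c^\infty$ is a core for $\mathcal L$ in $L^2(\mu)$ [11]. So the Feynman–Kac semigroup of $\mathcal L+\frac\gamma2\psi$ is an $L^2$ contraction. Composing such semigroups gives

$$\mathbb E_{\mathbb P}\Big[\sqrt{F_0(Z_0)}\,\exp\Big(\frac\gamma2\int_0^\tau\psi(t,Z_t)\,dt\Big)\sqrt{F_\tau(Z_\tau)}\Big]\le1$$

when $\psi$ is piecewise constant in time.

Averaging over dyadic time intervals preserves the condition $\Pi e^\psi\le1$. Hence the bound extends to every bounded measurable $\psi$ satisfying this condition. Take $\psi=\log k$ and apply entropy duality on path space:

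$$\tfrac12H(F_0)+\tfrac12H(F_\tau)+\tfrac12\gamma\tau\mathcal H\le I.$$

This is the claim.

**Step 3: the force.** By martingale representation and Girsanov's theorem, the driving Brownian motion acquires under $\mathbb Q$ a drift $u_t$ with

$$\frac12\mathbb E_{\mathbb Q}\int_0^\tau|u_t|^2dt=I-H(F_0)\le\mathcal A.$$

Itô's formula for $\bar v\cdot\psi(t,x)$ gives (9), with $w=1$ and

$$b=-\gamma j+\sqrt{2\gamma}\,\mathbb E_{\mathbb Q}[u_t\mid X_t=x].$$

By (4), (8) and Step 2, the two terms of $b$ have $L^2(\sigma)$ norms at most $2\gamma\sqrt D$ and $\gamma\sqrt{8D}$. Likewise, $j\chi'/\chi$ has norm at most $\pi\sqrt{\rho D}$. Thus $\int|A|^2d\sigma\le34\Gamma D$.

**Step 4: proof of (11).** Lemmas 5 and 4(2) give

$$\tfrac34G\le4D+\sqrt{17DG}\le\tfrac{46}3D+\tfrac38G,$$

so $G\le41D$. Integrate Step 1 against $\chi$ and use Lemma 4(3):

$$I\le\mathcal A+\int h\,d\sigma+\int s\log s\,d\bar\mu\le\Big(\gamma\tau+2+205\frac\Gamma\rho\Big)D\le209\frac\Gamma\rho D.$$

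This proves (11).

**Step 5: hypercontractivity.** Put $\lambda=1-\Lambda\tau$ and $p_0=1+\lambda$. Then (11) reads $H(F_0)+H(F_\tau)\le p_0I$. Entropy duality gives

$$I=\int F_0\log f\,d\mu+\int F_\tau\log g\,d\mu\le\frac{H(F_0)+H(F_\tau)}{p_0}+\log\big(\|f\|_{p_0}\|g\|_{p_0}\big).$$

Hence $\int gP_\tau^*f\,d\mu=1\le\|f\|_{p_0}\|g\|_{p_0}$. By homogeneity and approximation, $P_\tau^*$ is a contraction from $L^{p_0}$ to $L^{p_0'}=L^{p_0/\lambda}$.

Interpolating with the $L^\infty$ and $L^1$ contractions, we obtain $\|P_\tau^*\|_{L^p\to L^q}\le1$ in each of the cases

$$p\ge2,\ \ q=p/\lambda;\qquad\qquad 1<q\le2,\ \ p'=q'/\lambda.$$

Iterating these bounds takes $L^p$ through $L^2$ to $L^q$ in time at most $\Lambda^{-1}\log(p'q/4)+2\tau\le\Lambda^{-1}\log(p'q)$.

In the second case, every probability density satisfies

$$\mathrm R_q(f_\tau)\le q'\log\|f\|_p=\lambda\mathrm R_p(f)\le\lambda\mathrm R_q(f).$$

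Since $\mathrm R_q(f_t)$ is nonincreasing, iteration gives the decay estimate with prefactor $e^{\Lambda\tau}\le1.01$. For $q=1$, let $q\downarrow1$ when $f$ is bounded, then use truncation and lower semicontinuity. ∎

## 5. The bounce force and the proof of Theorem 3

For BPS, direct computation gives

$$(\partial_t+\mathcal L)(\bar v\cdot\psi)=\bar v^{\mathsf T}(\nabla_z\psi)\bar v-2(v\cdot n)_+^2\,\nabla U\cdot\psi_x-\gamma v\cdot\psi_x.$$

Let $F_t=P_t^*F_0$, with $\kappa\le F_0\le e^L\kappa$ and $L\ge1$. By Dynkin's formula, (9) holds with

$$b=-\gamma j,\qquad w=\langle2(v\cdot n)_+^2\rangle.$$

We will use the bounds

$$\eta\le2,\qquad\eta\le h\le CL\eta,\qquad|j|+|w-1|\le C(\sqrt\eta+h). \tag{12}$$

The middle bounds follow by comparing $k\log k-k+1$ with $(\sqrt k-1)^2$ on $[0,e^L]$.

For the last bound, let $\psi(v)$ be a unit linear form or $2(v\cdot n)_+^2$, so that $\int e^{|\psi|/8}d\mu_v\le C$. On $\{k\le2\}$, use $|k-1|\le3|\sqrt k-1|$. On $\{k>2\}$, use

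$$|\psi|k\le16(k\log k+e^{|\psi|/16}),\qquad k\log k\le C(k\log k-k+1).$$

Since $\mu_v(k>2)\le C\eta$, Cauchy–Schwarz gives $\int|\psi||k-1|\,d\mu_v\le C(\sqrt\eta+h)$.

**Proposition 6.** For $F$ as above and $N\ge\max(d,L)$, choose

$$a=\frac{\gamma^2}N+\rho+2K,\qquad\tau=\frac1{\sqrt{aN}}. \tag{13}$$

Then $G\le C\big(N\mathcal V+\sqrt{NL}\,\mathcal H\big)$.

*Proof.* We estimate the integral in (10). Since $\log\cosh y\ge c\min(y^2,|y|)$, we have $|J|\le C(\sqrt{NY}+Y)$. By (12),

$$|w-1||J|\le CL\sqrt\eta\,(\sqrt{NY}+Y)\le N\eta+CL^2Y.$$

As $C_0\to\infty$, the quantity $\sup_{y>C_0L}L^2e^{3L}y/(e^y-1)$ tends to zero uniformly in $L\ge1$. By Lemma 4(4), we can therefore fix a universal $C_0$ such that

$$\int_{\{Y>C_0L\}}|w-1||J|\,d\sigma\le2N\mathcal V+G/4.$$

For the remaining terms, put

$$\omega=1+\tau|\chi'|/\chi,\qquad\Xi=|\ell_K|+\sqrt{aN}\,|\xi|+|J|1_{\{Y\le C_0L\}}.$$

Since $\gamma\tau\le1$, (12) bounds these terms by $C\omega(\sqrt\eta+h)\Xi$. Lemma 4 and $L\le N$ give

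$$\Xi\le C\sqrt{NL},\qquad\int\Xi^2d\sigma\le CNG.$$

Also $\chi\omega^2\le C/\tau$ by (4). Use Cauchy–Schwarz for the term with $\sqrt\eta$, and the uniform bound on $\Xi$ for the term with $h$. Then (10) becomes

$$\frac G2\le4\mathcal H+2N\mathcal V+\frac G4+C\sqrt{N\mathcal VG}+C\sqrt{NL}\,\mathcal H.$$

Young's inequality completes the proof. ∎

We also need the dissipation due to refreshment. For $\Theta(y)=y^2$ or $y\log y$, and a bounded solution $u_t=P_t^*u_0\ge0$,

$$\int\Theta(u_0)\,d\mu-\int\Theta(u_\tau)\,d\mu\ge\gamma\int_0^\tau\!\!\int\big[\Theta(u_t)-\Theta(\Pi u_t)\big]d\mu\,dt. \tag{14}$$

To see this, condition on the last refreshment, as in [5]. The dynamics without refreshment preserves $\mu$, so convexity gives

$$\int\Theta(u_{t+\epsilon})\,d\mu\le e^{-\gamma\epsilon}\int\Theta(u_t)\,d\mu+\int_0^\epsilon\gamma e^{-\gamma(\epsilon-y)}\int\Theta(\Pi u_{t+y})\,d\mu\,dy.$$

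The $\mu$-integrals are continuous in time. Taking upper right derivatives and integrating proves (14).

**Proof of Theorem 3(a).** Apply Proposition 6 to $F_t=(1+f_t)/2$, with $\kappa=1/2$, $L=R+1$ and $N=d+L$. Since $\mathcal V\le\mathcal H$, we get $G\le CN\mathcal H$. Monotonicity of entropy, Lemma 4(3) and (14) give

$$H(F_\tau)\le\int_0^\tau\chi H(F_t)\,dt\le\Big(1+\frac a\rho\Big)G+2\mathcal H\le\frac{CaN}{\rho\gamma\tau}\big[H(F_0)-H(F_\tau)\big].$$

The bounds on $F$ persist in time, and $\rho\gamma\tau\le aN$. Iteration yields

$$H(F_t)\le Ce^{-c\rho\gamma t/(aN)}H(F_0),\qquad aN=\gamma^2+(\rho+2K)(d+R+1).$$

The function $E(y)=y\log y-y+1$ satisfies $cE(y)\le E(\frac{1+y}2)\le\frac12E(y)$ for $y\ge0$. So $H(F_t)$ and $H(f_t)$ are comparable, which proves (a).

**Proof of Theorem 3(b).** Split $f=(1-\theta)f'+\theta f''$ into probability densities supported on $\{f\le e^{4R}\}$ and its complement. Then

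$$\theta\le e^{-3R},\qquad f'\le e^{5R},\qquad H(f'')\le\mathrm R_2(f'')\le R+2\log(1/\theta).$$

After decreasing $c$, part (a) and convexity give $H(f_t)\le CR(e^{-\Lambda t}+e^{-3R})$. This suffices when $\Lambda t\le3R$.

Next apply (a) to $1+\epsilon\phi$, with $\phi$ bounded and of mean zero, and let $\epsilon\to0$. By density, $\|P_t^*\phi\|_2^2\le Ce^{-\Lambda t}\|\phi\|_2^2$ for all mean-zero $\phi\in L^2(\mu)$. When $\Lambda t>3R$, we therefore have

$$H(f_t)\le\|f_t-1\|_2^2\le Ce^{R-\Lambda t}\le Ce^{-2\Lambda t/3}.$$

Decreasing $c$ once more completes the proof. ∎

## 6. Proof of Theorem 2

### 6.1 Reduction to bounded functions of small support

Fix $\tau\le1/\gamma$, and put $\mathcal E(\phi)=\|\phi\|_2^2-\|P_\tau^*\phi\|_2^2$. This is the Dirichlet form of the symmetric Markov operator $P_\tau P_\tau^*$. In particular, it is the integral of $\frac12(\phi(y)-\phi(y'))^2$ against a positive measure on pairs of points.

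Call $\phi$ *admissible* if

$$0\le\phi\le1,\qquad m:=\|\phi\|_2^2>0,\qquad\mu(\phi>0)\le8m.$$

For such $\phi$, define $\delta$ by $\mathcal E(\phi)=\delta\gamma\tau m$. The next lemma is the usual truncation and spectral-profile argument [12, 13].

**Lemma 7.** Let $S\ge2$. Suppose $\delta\ge\delta_*$ for all admissible $\phi$ with $m\le e^{-S}$. If $2S\le\mathrm R_2(f)<\infty$, then

$$\mathrm R_2(f_\tau)\le\mathrm R_2(f)-c\gamma\tau\delta_*.$$

*Proof.* Put $\varphi=(f-\|f\|_2^2/4)_+$. Then $\|\varphi\|_2^2\ge\|f\|_2^2/2$ and $\mu(\varphi>0)\le4e^{-2S}\le e^{-S}$. For $i\in\mathbb Z$, set

$$\phi_i=\min\{1,(2^{-i}\varphi-1)_+\},\qquad p_i=\mu(\varphi>2^i).$$

The functions $2^i\phi_i$ are nondecreasing functions of $\varphi$ and sum to $\varphi$. So $\sum_i4^i\mathcal E(\phi_i)\le\mathcal E(\varphi)\le\mathcal E(f)$.

We have $\|\phi_i\|_2^2\ge p_{i+1}$, so $\phi_i$ is admissible if $0<p_i\le8p_{i+1}$. The sum $Q=\sum_i4^ip_{i+1}$ is comparable to $\|\varphi\|_2^2$. The indices with $p_i>8p_{i+1}$ contribute at most $\frac18\sum_i4^ip_i=Q/2$ to it. Hence $\mathcal E(f)\ge c\gamma\tau\delta_*\|f\|_2^2$, which gives the claim. ∎

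**Lemma 8.** Let $\phi$ be admissible with $\delta\le1/6$. For $L\ge1$, put

$$\kappa=\frac1{e^L-1},\qquad F_t=\kappa+P_t^*(\phi^2).$$

Then $\kappa\le F\le e^L\kappa$. In the notation of Section 3,

$$\mathcal V\le8\delta m,\qquad\sigma(s\ge2^{-10})\ge m/4.$$

*Proof.* Let $u_t=P_t^*\phi$ and $\bar u_t=\Pi u_t$. By (14), $\frac1\tau\int_0^\tau\|u_t-\bar u_t\|_2^2dt\le\delta m$. Since $P_t^*\phi^2\ge u_t^2$, for $t\le\tau$ we also have

$$\big\|\sqrt{P_t^*\phi^2}-u_t\big\|_2^2\le m-\|u_t\|_2^2\le\delta m.$$

The map $y\mapsto\sqrt{\kappa+y^2}$ is 1-Lipschitz. So the time average of $\|\sqrt{F_t}-\sqrt{\kappa+\bar u_t^2}\|_2^2$ is at most $4\delta m$. As $s\eta\le2\operatorname{Var}_{\mu_v}(\sqrt F)$, we get $\mathcal V\le8\delta m$.

The same bounds give $\int\bar u^2d\bar\mu\ge m-3\delta m\ge m/2$. On the other hand, $\int\bar u\,d\bar\mu=\|\phi\|_1\le8m$. Therefore $\int_{\{\bar u\ge1/32\}}\bar u^2d\bar\mu\ge m/4$. Since $s\ge\bar u^2$, the last claim follows. ∎

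### 6.2 Proof of part (a)

If $d<20^3$, the result follows from (2)–(3). Assume $d\ge20^3$, and take $a,\tau$ from (13) with $N=d$. We claim that, for admissible $\phi$,

$$20\le L\le d^{1/3}\ \text{ and }\ m\le e^{-2aL/\rho}\quad\Longrightarrow\quad\delta\ge cL/d. \tag{15}$$

We may assume $\delta\le1/6$. Apply Lemma 4 to the density $s$ of Lemma 8. We first show that $G\ge Lm/96$. At least one of two cases occurs.

*Case 1: $\sigma(s\ge2^{-10},\ r(T)\le8\kappa)\ge m/8$.* On this set, $\ell\ge\log(2^{-13}(e^L-1))\ge L/2$. Lemma 4(2) gives $3LG\ge mL^2/32$.

*Case 2: $\nu(r>8\kappa)\ge m/8$.* Put $\psi=(\sqrt r-\sqrt{2\kappa})_+$, so that $\int\psi^2d\bar\mu\ge m/32$. Since $r\ge\kappa$ and $\int(r-\kappa)\,d\bar\mu=m$,

$$\bar\mu(\psi>0)\le m/\kappa\le e^{-aL/\rho}.$$

Jensen's inequality, the LSI and Lemma 4(3) give

$$\frac{aL}\rho\cdot\frac m{32}\le\operatorname{Ent}_{\bar\mu}(\psi^2)\le\frac{aG}\rho.$$

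In both cases $G\ge Lm/96$. On the other hand, Proposition 6, (12) and Lemma 8 give

$$G\le C(d+\sqrt d\,L^{3/2})\mathcal V\le Cd\,\delta m.$$

This proves (15).

Let $R'\le R$ be the current Rényi-2 divergence, and let $\Lambda$ be the rate in part (a), with $c$ small enough. While $R'\ge80a/\rho$, apply Lemma 7 and (15) with

$$S=R'/2,\qquad L=\min\{d^{1/3},\rho R'/(4a)\}.$$

In time $\tau$ the divergence decreases by at least

$$c\gamma\tau R'\min\Big\{\frac1{d^{2/3}R},\frac\rho{4ad}\Big\}\ge\Lambda\tau R',$$

because $ad=\gamma^2+d(\rho+2K)$.

Thus $\mathrm R_2(f_t)\le e^{-\Lambda t}\mathrm R_2(f)$ at multiples of $\tau$, up to and including the first at which $R'<80a/\rho$. Between these times we lose a factor of at most $e^{\Lambda\tau}\le3$.

From that time on, apply (2)–(3) with the divergence bound $80a/\rho$. The denominator in the rate is then

$$\gamma^2+d(\rho+K)+80ad\le C\big(\gamma^2+d(\rho+K)\big).$$

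This proves (a), with prefactor $3$. ∎

### 6.3 Proof of part (b)

When $R$ is very large, we can afford to transport to the bottom of the potential well. The bounce term then has a favourable sign, up to an error of size $|v|^2$.

Let $U$ be convex, normalized so that $\min U=U(0)=0$, and put $E=\{U\le1\}$. For $y\ge1$ we have $\{U\le y\}\subset yE$. Hence $\int e^{-U}\le(1+d!)|E|$, and

$$\log\frac1{\mu_x(E)}\le Cd\log(ed).$$

Take $\tau=1/\gamma$. For admissible $\phi$, put $L=\log(1+1/m)$. We claim that, for a large universal $C_1$,

$$L\ge C_1d\log(ed)\quad\Longrightarrow\quad\delta\ge c\min\{1,\rho L/\gamma^2\}. \tag{16}$$

We may assume that $\delta$ is smaller than any given universal constant.

**The map.** Take $F$ from Lemma 8. Now $\kappa=m$, so every $F_t$ has mass $2m$. Let $T=(T_0,T_x)=\nabla\Phi$ be the Brenier map from $\sigma$ to

$$\nu=2m\,\chi(t)\,dt\otimes\mu_x(\,\cdot\mid E).$$

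The LSI implies Talagrand's inequality $W_2^2(\cdot,\mu_x)\le\frac2\rho\mathrm{KL}(\cdot\,|\,\mu_x)$ [14]. Applying it at each fixed time gives

$$\int|\xi|^2d\sigma\le CmL/\rho. \tag{17}$$

Put $\Delta=1+U(x)-U(T_x)$. Since $T_x\in E$, we have $\Delta\ge0$. Convexity gives $-\nabla U\cdot\xi_x\le1-\Delta$.

**A bounded test function.** Let $M=C_2\sqrt{L/\rho}$, with $C_2$ a large universal constant. Choose a smooth odd function $\theta$ with $0\le\theta'\le1$, $|\theta|\le2M$, and $\theta(y)=y$ for $|y|\le M$.

Put $\Psi=\theta(\bar v\cdot\xi)$. If $\Phi$ is smooth, then

$$(\partial_t+\mathcal L)\Psi=\theta'\,\bar v^{\mathsf T}(I-\nabla^2\Phi)\bar v-2\vartheta\,(v\cdot n)_+^2\,\nabla U\cdot\xi_x+\gamma(\Pi\Psi-\Psi).$$

Here $\theta'$ is evaluated at $\bar v\cdot\xi$. The factor $\vartheta\in[0,1]$ is the average of $\theta'$ between the values of $\bar v\cdot\xi$ before and after a bounce.

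Apply Dynkin's formula to $\chi\zeta\Psi$, with $\Phi$ mollified and $\zeta$ a cutoff, as in Lemma 5. Remove the mollification by Fatou's lemma, and insert $-\nabla U\cdot\xi_x\le1-\Delta$. Then let $\zeta\to1$, which is allowed because $\Psi$ is bounded. We obtain

$$\begin{aligned}&\int\big\langle\theta'\,\bar v^{\mathsf T}\nabla^2\Phi\,\bar v+2\vartheta(v\cdot n)_+^2\Delta\big\rangle\,d\sigma\\&\qquad\le\int\Big[1+3\langle|v|^2\rangle+\gamma(\Pi\Psi-\langle\Psi\rangle)+\frac{\chi'}\chi\langle\Psi\rangle\Big]d\sigma.\end{aligned} \tag{18}$$

**The right side of (18).** Entropy duality gives $\langle|v|^2\rangle\le4h+2d$. Oddness of $\theta$ gives $|\Pi\Psi|\le|\xi_0|\le\tau$. Since $\int|k-1|\,d\mu_v\le2\sqrt\eta$, we also have $|\langle\Psi\rangle-\Pi\Psi|\le4M\sqrt\eta$. By (4), (12) and Lemma 8, the right side is at most

$$Cm\big(d+L\delta+\gamma M\sqrt\delta\big).$$

**The left side of (18).** Its integrand is nonnegative. Consider the points of $\Omega$ where

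$$s\ge2^{-10},\qquad\eta\le10^{-2},\qquad|\xi|\le M/10,\qquad\tau\chi(t)\ge10^{-2}.$$

Lemma 8, (17) and Markov's inequality show that this set has $\sigma$-measure at least $m/8$, when $\delta$ is small and $C_2$ is large.

At such a point, $\theta'=\vartheta=1$ outside a set of velocities of $\mu_v$-measure at most $0.01$. The total variation distance between $k\mu_v$ and $\mu_v$ is at most $0.1$. For every unit vector $y\in\mathbb R^{d+1}$,

$$\mu_v(|\bar v\cdot y|\ge\tfrac12)\ge0.3,\qquad\mu_v(v\cdot n\ge\tfrac12)\ge0.3.$$

Therefore $\langle\theta'\bar v\bar v^{\mathsf T}\rangle\succeq I/25$ and $\langle2\vartheta(v\cdot n)_+^2\rangle\ge1/25$. The integrand is thus at least $(\operatorname{tr}\nabla^2\Phi+\Delta)/25$. By (5),

$$\operatorname{tr}\nabla^2\Phi+\Delta\ge J+\Delta=1+\log\frac{s\,\mu_x(E)}{2m}+\log\frac{\chi(t)}{\chi(T_0)}\ge L-Cd\log(ed).$$

Combining the two sides gives

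$$L\le C\big(d\log(ed)+L\delta+\gamma\sqrt{L\delta/\rho}\big).$$

For $C_1$ large, this proves (16).

**Conclusion.** Let $\Lambda$ be the rate in part (b), with $c$ small enough. Suppose the current divergence satisfies $2C_1d\log(ed)\le R'\le R$. By (16) and Lemma 7 with $S=R'/2$, it decreases in time $\tau=1/\gamma$ by at least

$$c\min\{1,\rho R'/\gamma^2\}\ge\frac{c\rho R'}{\gamma^2+\rho R}\ge\Lambda\tau R'.$$

Once $R'<2C_1d\log(ed)$, part (a) applies with $K=0$ and $B\le C\rho\,d^{5/3}\log(ed)$. Joining the two phases as in Section 6.2 proves (b). ∎
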